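\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\va}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\A}{\mathcal A}
\def\pf{\noindent{\bf Proof.\quad}}
\def\endpf{\hfill$\Box$\medskip}

\begin{document}
\title{Backward bubbling and defect lines in the Ginzburg--Landau limit of nematic liquid crystal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Ginzburg--Landau approximation does not remove the nonuniqueness of nematic liquid crystal flows. For smoothly converging initial data, it can store a bubble on a line for any prescribed time and then release it. Hence nonzero defect measures form from smooth data, and backward bubbling solutions are Ginzburg--Landau limits. In a class of axisymmetric data with one bubble, this happens exactly at the threshold of blowup. For all other data in the class, the approximation selects Struwe's solution, also past the singularity.
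\end{abstract}

\section{Introduction}

Let $B_R\subset\R^2$ be the disk of radius $R$ about the origin. Let $\Omega=B_1\times(\R/\mathbb Z)$ be a periodic cylinder, with axis $\Gamma$. We study the simplified Ericksen--Leslie system of Lin \cite{lin},
\begin{equation}\label{EL}
\begin{cases}
u_t+u\cdot\nabla u-\Delta u+\nabla P=-\nabla\cdot(\nabla d\odot\nabla d),\\
\nabla\cdot u=0,\\
d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d .
\end{cases}
\end{equation}
Here $u$ is the velocity, $P$ is the pressure, $d$ is the director with values in $\mathbb S^2$, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. We prescribe $(u,d)=(0,d_0)$ at $t=0$ and on $\partial\Omega$. A weak solution is a distributional solution of bounded energy.

The standard way to pass through singularities of \eqref{EL} is the Ginzburg--Landau approximation of Lin--Liu \cite{LL}. It lets the length of $d$ vary and replaces the last equation by
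\begin{equation}\label{GL}
d_t+u\cdot\nabla d=\Delta d+\ve^{-2}(1-|d|^2)d .
\end{equation}
Its elastic energy density is $e_\ve(d)=\frac12|\nabla d|^2+\frac1{4\ve^2}(1-|d|^2)^2$.

Smooth solutions of \eqref{EL} can blow up by concentrating a harmonic sphere, or bubble; see Chang--Ding--Ye \cite{CDY} for the heat flow of harmonic maps and Huang--Lin--Liu--Wang \cite{HLLW} for \eqref{EL}. In dimension two one can discard the bubble and restart. This gives the solution of Struwe \cite{struwe} and Chang \cite{chang}, and of Lin--Lin--Wang \cite{LLW} for liquid crystals. Freire \cite{freire} proved that it is the only weak heat flow whose energy does not increase. Bertsch--Dal Passo--van der Hout \cite{BDH} and Topping \cite{topping} found other continuations, in which the bubble comes back at a later time and the energy jumps up. Gong--Huang--Li \cite{GHL} constructed such backward bubbling solutions of \eqref{EL} in a cylinder. Immediate reattachment of the bubble was studied in \cite{BW,DPW}.

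In these constructions the bubble is put back by hand. It is therefore natural to ask whether the model \eqref{GL}, which resolves the core, rules them out. Limits of \eqref{GL} are known to be weak solutions for the heat flow \cite{CS} and for planar liquid crystal flows \cite{kortum,DHW}, but these results do not say which solution is obtained. A second question is whether energy can remain concentrated in the limit. Lin--Wang \cite{LW} excluded this in dimension three for data in a hemisphere, and suggested that defect measures may appear for general data. In the axisymmetric theory of Kortum--Wang \cite{KW}, concentration on the axis is left as a possibility. To our knowledge, neither question has been settled for smoothly converging data. Our first theorem answers both.

\begin{theorem}\label{main1}
There are $d_0\in C^\infty(\overline\Omega,\mathbb S^2)$ and $0<T<\infty$ with the following property. Let $\tau\in(T,\infty)$ and $\ve_k\to0$. After passing to a subsequence, there are $d_{0,k}\in C^\infty(\overline\Omega,\mathbb S^2)$, equal to $d_0$ on $\partial\Omega$ and converging to $d_0$ in $C^\infty$, whose Ginzburg--Landau solutions $(0,d_k)$ with parameter $\ve_k$ satisfy:
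\begin{itemize}
\item[(i)] $d_k\to d^\tau$ locally uniformly off $\Gamma$. The pair $(0,d^\tau)$ is a weak solution of \eqref{EL}, and for $t>0$ its singular set is $\Gamma\times\{T,\tau\}$.
\item[(ii)] As measures, $e_{\ve_k}(d_k)\,dx\,dt\rightharpoonup\frac12|\nabla d^\tau|^2dx\,dt+\mu_{T,\tau}$, where
$$\mu_{T,\tau}=4\pi\,\mathcal H^1|_\Gamma\otimes dt|_{(T,\tau)} .$$
\item[(iii)] The energy $E(t)=\frac12\int_\Omega|\nabla d^\tau(t)|^2$ satisfies $\lim_{t\downarrow\tau}E(t)=E(\tau)+4\pi$.
\end{itemize}
\end{theorem}

Thus one smooth datum has a continuum of Ginzburg--Landau limits. We can also say which data behave in this way. With $r=\sqrt{x^2+y^2}$, consider directors $d=(\frac xr\sin\va,\frac yr\sin\va,\cos\va)$, where $\va=\va(r,t)$. For $u=0$, the system \eqref{EL} becomes
\begin{equation}\label{HF}
\va_t=\va_{rr}+\frac{\va_r}r-\frac{\sin2\va}{2r^2}.
\end{equation}
Fix $\beta\in(\frac\pi2,\pi)$. Let $\A$ be the set of $\va_0$ on $[0,1]$ that have a smooth odd extension and satisfy
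$$\va_0(1)=\beta,\qquad 0\le\va_0<\tfrac{3\pi}2,\qquad \{\va_0>\tfrac\pi2\}\text{ and }\{\va_0>\pi\}\text{ are intervals}.$$
The last set may be empty. Let $T$ be the maximal existence time of the classical solution, and let $\bar\va$ be Struwe's solution. We call $\va_0$
\begin{itemize}
\item \emph{regular} if $T=\infty$;
\item \emph{critical} if $T<\infty$ and $\bar\va(\cdot,T)\le\pi$;
\item \emph{supercritical} if $T<\infty$ and $\bar\va(r,T)>\pi$ for some $r$.
\end{itemize}
A \emph{backward bubbling solution with release time} $\tau\in[T,\infty)$ is a weak solution that equals $\bar\va$ for $t\le\tau$, and is smooth with $\va(0,t)=0$ for $t>\tau$. A \emph{Ginzburg--Landau limit} of $\va_0$ is a limit of solutions of \eqref{GL} with $\ve_k\to0$, whose data lie in $\A$ and converge to $\va_0$ in $C^1$. Its \emph{defect measure} is the weak limit of $(e_{\ve_k}(d_k)-\frac12|\nabla d|^2)\,dx\,dt$.

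\begin{theorem}\label{main2}
Let $\va_0\in\A$.
\begin{itemize}
\item[(a)] If $\va_0$ is regular or supercritical, its only Ginzburg--Landau limit is $\bar\va$, and the defect measure vanishes.
\item[(b)] If $\va_0$ is critical, every Ginzburg--Landau limit has defect measure $\mu_{T,\tau}$ for some $\tau\in[T,\infty]$. The limit is either $\bar\va$ or, with $\tau<\infty$, a backward bubbling solution with release time $\tau$. Every value of $\tau$ and each alternative occurs.
\item[(c)] Critical data exist. Every $C^1$-continuous path in $\A$ from a regular to a nonregular datum contains one.
\end{itemize}
\end{theorem}

\begin{remark}\rm
The fluid is at rest and the solutions do not depend on $z$. Both theorems therefore hold also for planar liquid crystal flows and for the heat flow of harmonic maps from the disk. In part (a) the data may be independent of $\ve$. The data realizing part (b) depend on $\ve$, and we do not determine the limit for a fixed critical datum. We also do not address the existence or partial regularity of solutions of \eqref{EL} for general data.
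\end{remark}

The proof rests on the following picture. Once the bubble has concentrated, the outer solution has $\va(0,t)=\pi$. It compresses the bubble if $\va_r(0,t)>0$ and pulls it open if $\va_r(0,t)<0$. The Ginzburg--Landau potential always shrinks the bubble, so a pulled bubble can rest in an unstable balance. We do not construct this balance. We prove that a compressed bubble is destroyed at once (Theorem \ref{collapse}). A critical datum then has arbitrarily close neighbors that lose the bubble and others that keep it. Since \eqref{GL} depends continuously on its data, every intermediate behavior occurs.

Threshold arguments of this type go back at least to \cite{NST}. The barriers in Section 2 are those of \cite{CDY,BDH,topping}. Theorem \ref{collapse} is in the spirit of Topping's repulsion estimate \cite{topping2}. It uses a different tool, an evolution inequality for $\int(\va-\sin\va)\,dr$ that remains valid down to the core scale.

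Section 2 treats the limit equation, and Section 3 contains the estimates for \eqref{GL}. In Section 4 we prove the collapse of a compressed bubble. The main theorems are proved in Section 5.

\section{Axisymmetric solutions and their continuations}

Let $d=(p\frac xr,p\frac yr,q)$ with $p,q$ depending on $(r,t)$. Then $\nabla\cdot(\nabla d\odot\nabla d)$ is a radial field, hence a gradient. So $u=0$ solves the momentum equation, and all integrals below are taken over the disk.

If $\va$ solves \eqref{HF} for $r>0$ with bounded energy and $d_t\in L^2$, then $(0,d)$ is a weak solution of \eqref{EL}. Indeed, the director equation holds across $\Gamma$, which has zero capacity. The stress vanishes against every solenoidal test field, since averaging such a field over the symmetries of $d$ removes its horizontal part.

If $\va(\cdot,t)$ has finite energy, then $\va(0+,t)$ exists and lies in $\pi\mathbb Z$. We call it the \emph{axis value}. Equation \eqref{HF} is invariant under $\va\mapsto j\pi\pm\va$, and has the static solutions
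$$\phi_\ld(r)=2\arctan(r/\ld),\qquad\ld>0 .$$
Subsolutions and supersolutions on $(0,R]\times[t_0,t_1]$ are understood to be continuous there and classical in the interior.

\begin{lemma}\label{comp}
Let $f$ be a subsolution and $g$ a supersolution of \eqref{HF}, with $f\le g$ for $t=t_0$ and for $r=R$. Suppose that $f\to0$ uniformly as $r\to0$. If either $g\ge0$, or $g\to0$ uniformly as $r\to0$, then $f\le g$.
\end{lemma}

\pf The function $(f-g)_+$ tends to zero at the axis. Where $f>g$ and $r$ is small, both functions lie in $[-\frac\pi4,\frac\pi4]$, so $\sin2f>\sin2g$. Hence $(\partial_t-\Delta)(f-g)\le C(f-g)$ on $\{f>g\}$, and the maximum principle applies. \endpf

If two solutions $f\le g$ are smooth at the axis and have the same axis value, then $(g-f)/r$ solves a linear parabolic equation with bounded coefficients on a ball of $\R^4$. The strong maximum principle and Hopf's lemma apply to it.

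\begin{lemma}\label{hemi}
Let $\va$ solve \eqref{HF} in $(0,R]\times[t_0,t_1]$ with bounded energy and $d_t\in L^2$. If $|\va-j\pi|\le\frac\pi2$, then $\va\to j\pi$ uniformly as $r\to0$, and $d$ is smooth at the axis for $t_0<t\le t_1$.
\end{lemma}

\pf Take $j=0$. The function $|\va|$ is a bounded subsolution of the heat equation on the punctured disk. Let $Z$ be the caloric function on $B_R$ with the same initial and boundary values. Comparison with $Z+\eta\log(R/r)$, $\eta\to0$, gives $|\va|\le Z$. Since $Z(0,t_0)=0$, the strong maximum principle yields $|\va|\le\frac\pi2-c$ near the axis.

There $(\partial_t-\Delta)|\va|\le-\alpha^2r^{-2}|\va|$ for some $\alpha>0$. The same comparison gives $|\va|\le\eta+C_\eta r^\alpha$ for every $\eta>0$. So $d$ is a continuous weak solution of the heat flow of harmonic maps, and is therefore smooth \cite{LWbook}. \endpf

\begin{lemma}\label{bar}
Let $\theta=2\arctan(r^{3/2}/m)$, with $m$ so large that $\cos\theta\ge\frac23$ on $[0,1]$. There is $\gamma=\gamma(m)>0$ such that, if $\ld(t)>0$ and $|\ld'|\le\gamma\sqrt\ld$, then $\phi_\ld+\theta$ is a subsolution and $\phi_\ld-\theta$ is a supersolution of \eqref{HF}.
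\end{lemma}

\pf For $f=\phi_\ld\pm\theta$ we have
$$\pm\Big(\Delta f-\frac{\sin2f}{2r^2}\Big)=\frac{\sin\theta}{r^2}\Big(\frac94\cos\theta-\cos(2\phi_\ld\pm\theta)\Big)\ge c_mr^{-1/2},$$
while $|f_t|=2r|\ld'|/(\ld^2+r^2)\le2\gamma r^{-1/2}$. \endpf

Let $\va$ be the classical solution with data $\va_0\in\A$. Then $0\le\va\le\frac{3\pi}2$. The number of sign changes of a solution of a linear parabolic equation in one variable does not increase \cite{matano}. Applied to $\va-\frac\pi2$, this gives
\begin{equation}\label{S}
\va(r,t)<\tfrac\pi2\quad\Longrightarrow\quad\va(\cdot,t)\le\tfrac\pi2\ \text{ on }(0,r].
\end{equation}
Likewise, $\va-\pi$ is never negative between two points where it is positive.

If $T<\infty$, then $\va$ extends continuously to $(0,1]\times\{T\}$. By \eqref{S} and Lemma \ref{hemi}, $\va(\cdot,T)\ge\frac\pi2$, so its axis value is $\pi$. Struwe's solution $\bar\va$ restarts from this function \cite{struwe,chang}. By the maximum principle and Lemma \ref{hemi}, for all $t>T$ it is smooth, has axis value $\pi$, and takes values in $(\frac\pi2,\frac{3\pi}2)$. If $\va_0$ is critical, the strong maximum principle also gives
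\begin{equation}\label{pull}
\bar\va(r,t)\le\pi-c_Jr\qquad\text{for }t\in J,
\end{equation}
for every compact interval $J\subset(T,\infty)$ and some $c_J>0$.

\begin{lemma}\label{types}
(a) If a classical solution satisfies $\va(\cdot,t_0)\le\pi$ on $[0,R]$ and $\sup_{t_0\le t<T}\va(R,t)<\pi$, then $T=\infty$.

(b) If $\va_0$ is supercritical, there is $r_1$ with $\va(r_1,T)>\pi$ and $\va(\cdot,T)\ge\pi$ on $(0,r_1]$.

(c) Let $\va_0^1\le\va_0^2$ be distinct elements of $\A$, with $T_1<\infty$. Then $T_2<T_1$, and $\va_0^2$ is supercritical.
\end{lemma}

\pf (a) We have $\va<\pi$ on $[0,R]$ for $t>t_0$. Hence $\va\le\phi_\ld$ at some time, for a small $\ld$. This persists by Lemma \ref{comp}, and Lemma \ref{hemi} excludes blowup.

(b) Choose $r_1$ with $\va(r_1,T)>\pi$. Suppose $\va(R,T)<\pi$ for some $R<r_1$. For $t$ near $T$, the sign pattern of $\va-\pi$ forces $\va\le\pi$ on $[0,R]$. This contradicts (a).

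(c) At a small time $t_0>0$ we have $\va^2-\va^1\ge cr(1-r)$. So $\va^1(\cdot,t_0+h)\le\va^2(\cdot,t_0)$ for some small $h>0$. This ordering persists, and therefore $T_2\le T_1-h$. By (a), $\va^1(\cdot,T_2)$ exceeds $\pi$ somewhere. Since $\va^1\le\va^2$, so does $\va^2(\cdot,T_2)$. \endpf

We call a solution of \eqref{HF} on $(0,1]\times[0,\infty)$ \emph{admissible} if it has bounded energy, $d_t\in L^2$, $\va(1,t)=\beta$ and $0\le\va\le\frac{3\pi}2$, and satisfies \eqref{S}.

\begin{lemma}\label{class}
Let $\va$ be admissible, with data $\va_0\in\A$. If $\va_0$ is regular, then $\va=\bar\va$. Otherwise set
$$\tau=\inf\{t\ge T:\ \va(r,t)<\tfrac\pi2\text{ for some }r\}\in[T,\infty].$$
Then $\va=\bar\va$ for $t\le\tau$, and the following hold.

(a) If $\va_0$ is supercritical, then $\tau>T$, and $\va_r(0,t)>0$ for all $t>T$ close to $T$.

(b) If $\va_0$ is critical and $\tau<\infty$, then $\va$ is a backward bubbling solution with release time $\tau$, and $\va\le\bar\va$.
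\end{lemma}

\pf Suppose $\va(r,t_1)<\frac\pi2$ for some $r$. By \eqref{S} and Lemma \ref{hemi}, $\va$ is continuous up to the axis, with axis value $0$, for $t$ near $t_1$. By Lemma \ref{comp} and a continuity argument, $\va$ agrees with the classical solution starting at $t_1$ as long as the latter exists. Taking $t_1=0$ gives $\va=\bar\va$ up to time $T$. Between $T$ and $\tau$ we have $|\va-\pi|\le\frac\pi2$, so Lemmas \ref{hemi} and \ref{comp} again give $\va=\bar\va$.

(a) Take $r_1$ from Lemma \ref{types}(b), and $h>0$ with $\va(r_1,t)>\pi$ on $[T,T+h]$. Lemma \ref{comp} gives $\phi_\ld\le\va$ on $(0,r_1]\times[T,T+h]$ for every $\ld>0$. So $\va\ge\pi$ there, and $\tau\ge T+h$ by \eqref{S}. The strong maximum principle for $(\va-\pi)/r$ gives $\va_r(0,t)>0$.

(b) The function $(\va-\pi)_+$ is a bounded subsolution of the heat equation on the punctured disk. It vanishes for $t=T$ and for $r=1$, so $\va\le\pi$ for $t\ge T$. There are times $t_1\downarrow\tau$ at which $\va$ takes values below $\frac\pi2$. By Lemma \ref{types}(a), the classical solution starting at such a time is global. So $\va$ is smooth with axis value $0$ for $t>\tau$. Finally, apply Lemma \ref{comp} to $f=\pi-\bar\va$ and $g=\pi-\va$. \endpf

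The last lemma of this section shows that a released bubble grows at a definite rate.

\begin{lemma}\label{grow}
Let $\va_0$ be critical and let $J\subset(T,\infty)$ be a compact interval. There is $\kappa>0$ with the following property. If $t_1\in J$, and $\va$ is a classical solution on $[t_1,\infty)$ with axis value $0$, boundary value $\beta$ and $\va(\cdot,t_1)\le\bar\va(\cdot,t_1)$, then
$$\va(\cdot,t)\le\phi_{\Lambda(t)}\quad\text{for }t>t_1,\qquad\Lambda(t)=\kappa\min\{t-t_1,1\}^2 .$$
\end{lemma}

\pf Let $c=c_J$ be as in \eqref{pull}; note that $\beta\le\pi-c$. Choose $m$ in Lemma \ref{bar} so that $\theta\le cr/2$. Put $\ld(t)=\kappa(t-t_1+h)^2$ for $t\le t_1+1$ and $0<h<1$. For small $\kappa$, the function $g=\phi_\ld-\theta$ is a supersolution with $g(1,t)\ge\beta$.

At $t=t_1$ we have $g\ge\pi-2\ld/r-cr/2\ge\pi-cr$ for $r\ge2\sqrt{\ld/c}$. For smaller $r$, the ratio $g/r$ tends to infinity uniformly as $h\to0$, while $\va/r$ is bounded. Hence $g\ge\va$ at $t_1$ for small $h$. Apply Lemma \ref{comp} and let $h\to0$. After $t_1+1$, compare with $\phi_\kappa$. \endpf

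\section{Estimates for the Ginzburg--Landau flow}

Let $\ve_k\to0$, and let the data $\va_{0,k}\in\A$ converge to $\va_0\in\A$ in $C^1$. Equation \eqref{GL} with $u=0$ has a global classical solution $d_k$ with $|d_k|\le1$. We drop the index $k$ in estimates that concern a single solution. Put
$$\rho=|d|,\qquad V=\ve^{-2}(1-\rho^2),\qquad F=\tfrac14\ve^2V^2,\qquad D=r\partial_r .$$
For a cutoff function $\chi$, and also for $\chi=1$,
\begin{equation}\label{LE}
\frac d{dt}\int\chi e_\ve+\int\chi|d_t|^2=-\int(\nabla\chi\cdot\nabla d)\cdot d_t .
\end{equation}
Thus the energy and $\iint|d_t|^2$ are bounded independently of $k$.

Interior estimates at scale $\ve$ give
\begin{equation}\label{core}
|\nabla d|^2+|d_t|\le C\ve^{-2}\qquad\text{for }r\le\tfrac12,\ t\ge\ve^2 .
\end{equation}
We also have
\begin{equation}\label{off}
|\nabla d|^2+V\le Cr^{-2}\qquad\text{for }0<r\le\min\{\tfrac12,\sqrt t\}.
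\end{equation}
To see this, recall the small energy estimate \cite{CS,LWbook}: if the energy in a disk of radius $s$ stays below a fixed constant for a time $s^2$, then $e_\ve\le Cs^{-2}$ in the parabolic cylinder of half the size. By symmetry, a disk of radius $cr$ centered at distance $r$ from the axis has energy at most $Cc$. So $e_\ve\le Cr^{-2}$. The bound on $V$ is trivial for $r\le C\ve$. For larger $r$ we have $\rho\ge\frac12$. A local barrier for
$$\ve^2(V_t-\Delta V)+2\rho^2V=2|\nabla d|^2$$
then gives $V\le Cr^{-2}+C\ve^{-2}e^{-cr/\ve}$, which proves \eqref{off}. By linear theory, \eqref{off} also yields scale invariant H\"older bounds for $\nabla d$.

The energy bounds make $d_k$ equicontinuous on compact subsets of $\{0<r\le1,\ t\ge0\}$. Along a subsequence, $d_k$ converges there uniformly, and $\nabla d_k$ converges locally uniformly in the region \eqref{off}. The limit is $\mathbb S^2$-valued. Its angle, normalized to be $\beta$ at $r=1$, solves \eqref{HF} with bounded energy and $d_t\in L^2$. We may also assume that $|\partial_td_k|^2dx\,dt\rightharpoonup\nu$, a finite measure.

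The third component solves $q_t=\Delta q+Vq$ and initially changes sign once. Define the \emph{collapse time}
$$t^c=\inf\{t:\ q(\cdot,t)\le0\}.$$
By the strong maximum principle, $q<0$ for $t>t^c$. By \cite{matano}, for $t<t^c$ there is $\ld(t)>0$ with
\begin{equation}\label{pattern}
q\ge0\ \text{ on }[0,\ld(t)],\qquad q\le0\ \text{ on }[\ld(t),1].
\end{equation}
We may assume that $t^c_k\to t_*\in[0,\infty]$.

Two identities will be used. Multiplying the equation by $2r^2d_r$ and integrating gives the Pohozaev identity, and hence
\begin{equation}\label{poh}
r^2|d_r|^2-p^2-2r^2F+4\int_0^rFs\,ds=2\int_0^rs^2d_r\cdot d_t\,ds\le Cr\|d_t\|_{L^2(B_r)} .
\end{equation}
Where $\rho\ge\frac12$, write $(p,q)=\rho(\sin\va,\cos\va)$. Then
\begin{equation}\label{angle}
r^2\rho^2\va_t=D(\rho^2D\va)-\rho^2\sin\va\cos\va .
\end{equation}
So $w=\rho^2D\va-\sin\va$ satisfies
\begin{equation}\label{w}
Dw+w\cos\va=r^2\rho^2\va_t-(1-\rho^2)(D\va+\sin\va)\cos\va .
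\end{equation}

\begin{lemma}\label{dip}
For $M,\eta>0$ there are $L,c>0$ such that the following hold for small $\ve$.

(a) If $\int_{B_{M\ve}}F\ge\eta$ at some time, then $\|d_t\|_{L^2(B_{L\ve})}\ge c/\ve$ at that time.

(b) If $\rho(r,t)\le1-\eta$, with $r\le\min\{\frac12,\sqrt t\}$ and $t\ge\ve^2$, then $\|d_t\|_{L^2(B_{L\ve})}\ge c/\ve$ at all times in $[t,t+c\ve^2]$.
\end{lemma}

\pf The integral $\int(p^2+2r^2F)\,dr/r$ is bounded. So $p^2+2r^2F\le C/\log(L/M)$ at some $r\in[M\ve,L\ve]$. For large $L$, \eqref{poh} at this radius gives (a). In case (b), \eqref{off} gives $r\le C\ve$. By \eqref{core}, the hypothesis of (a) then holds for a time $c\ve^2$, with constants depending on $\eta$. \endpf

\begin{lemma}\label{quant}
Let $t_k$ lie in a compact subset of $(0,\infty)$, and let $\|\partial_td_k(t_k)\|_{L^2(B_1)}\le\Lambda$. At these times $\rho_k\to1$ uniformly. For fixed $R\le\frac12$, as $k\to\infty$,
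\begin{equation}\label{Q}
\Big|\int_{B_R}e_{\ve_k}(d_k)-2\pi|q_k(0)-q_k(R)|\Big|\le C\big(\Lambda R+R^2|\nabla d_k|^2(R)\big)+o(1).
\end{equation}
If $t_k$ is independent of $k$, then $e_{\ve_k}(d_k)\to\frac12|\nabla d|^2$ in $L^1(B_1\setminus B_R)$.
\end{lemma}

\pf By Lemma \ref{dip}(b) and the convergence off the axis, $\eta_k=\sup(1-\rho^2)\to0$. Multiply $\rho_t=\Delta\rho-\rho|\nabla(d/\rho)|^2+V\rho$ by $1-\rho$ and integrate over $B_1$. This gives $\int(|\nabla\rho|^2+F)\le C\eta_k(1+\Lambda)\to0$.

After replacing $q$ by $-q$ if $t_k\ge t_k^c$, we may normalize $\va(0)=0$. There is then $\ld\le R$ such that $\cos\va\ge0$ on $(0,\ld)$ and $\cos\va\le0$ on $(\ld,R)$. Multiply \eqref{w} by $w$ and integrate with respect to $dr/r$. Integrate outward from $0$ on the first interval, and inward from $R$ on the second. Since $\int w^2dr/r\le C$, we get
$$\sup_{(0,R)}w^2+\int_0^R|\cos\va|\,w^2\frac{dr}r\le C\big(w(R)^2+\Lambda R+\eta_k\big).$$
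Now $1\le|\cos\va|+\sin^2\va$ and $\int\sin^2\va\,dr/r\le C$. So $\int_0^Rw^2dr/r$ obeys the same bound. Then \eqref{Q} follows from
\begin{equation}\label{bog}
\pi\int_0^R\big((D\va)^2+\sin^2\va\big)\frac{dr}r=2\pi(1-\cos\va(R))+\pi\int_0^R(D\va-\sin\va)^2\frac{dr}r .
\end{equation}
For the last claim, \eqref{angle} bounds $\rho^2D\va$ in $H^1(R,1)$. Hence $\partial_r\va_k$ converges uniformly on $[R,1]$. \endpf

Next we show that the bubble keeps its orientation until it collapses.

\begin{lemma}\label{adm}
If $t'<t_*$, then $\rho_k\ge\frac12$ on $\overline{B_1}\times[0,t']$ for large $k$. The limit is an admissible solution.
\end{lemma}

\pf We first show that $\nu(\{(0,t_0)\})=0$ for $0<t_0<t_*$. Write $\omega(R)$ for quantities that tend to zero with $R$. For the limit $d$, let $q_0=q(0+,t_0)=\pm1$. The maps $d(Rx,t_0+R^2t)$ are bounded off the axis, together with H\"older norms of their gradients. Their time derivatives tend to zero in $L^2_{\rm loc}$, and at $t=0$ they tend to a constant. Hence
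$$R|\nabla d|+|q-q_0|\le\omega(R)\qquad\text{for }R\le r\le2R,\ |t-t_0|\le R^2 .$$
The $\nu$-measure of the set $\{R^2/2\le|t-t_0|\le R^2\}$ is $\omega(R)$. So for large $k$ this set contains times $t_k^-<t_0<t_k^+$ at which $R\|\partial_td_k\|_{L^2}\le\omega(R)$.

At both times, \eqref{Q} shows that the energies in $B_R$ and in $B_{2R}$ equal $2\pi(1-q_0)+\omega(R)+o(1)$. Integrate \eqref{LE} from $t_k^-$ to $t_k^+$, with $\chi=1$ on $B_R$ and $\chi=0$ outside $B_{2R}$. By Cauchy--Schwarz, the right side contributes $\omega(R)+o(1)$. Letting $k\to\infty$ and then $R\to0$ proves the claim.

Suppose that $\rho_k(r_k,t_k)<\frac12$ with $t_k\le t'$. Then $r_k\to0$. Near $(r,t)=(0,0)$ we have $q_k\ge\frac34$, by the convergence off the axis and the minimum principle. So $t_k\to t_0>0$ along a subsequence. Lemma \ref{dip}(b) now gives $\nu(\{(0,t_0)\})>0$, a contradiction.

The angle $\va_k$ is therefore continuous on $[0,1]\times[0,t']$, with $\va_k(0,t)=0$ and $\va_k(1,t)=\beta$. By \eqref{pattern}, $|\va_k|\le\frac\pi2$ for $r\le\ld(t)$, and $\frac\pi2\le\va_k\le\frac{3\pi}2$ for $r\ge\ld(t)$. The maximum principle for \eqref{angle} gives $\va_k\ge0$. For $t>t_*$ the limit has $q\le0$, so its angle lies in $[\frac\pi2,\frac{3\pi}2]$. The range condition and \eqref{S} follow. \endpf

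\begin{lemma}\label{defect}
The defect measure is $4\pi\,\mathcal H^1|_\Gamma\otimes dt|_S$, where $S$ is the set of $t<t_*$ at which the limit has axis value $\pi$.
\end{lemma}

\pf Fix $t\ne0,t_*$ and a subsequence along which $\|\partial_td_k(t)\|_{L^2}\le\Lambda$. Then $q_k(0,t)\to1$ if $t<t_*$. If $t>t_*$, then $q_k(0,t)\to-1$ and the axis value is $\pi$. Apply Lemma \ref{quant}, and let $R\to0$ along radii for which $R|\nabla d|(R,t)\to0$. On the disk this gives
$$e_{\ve_k}(d_k(t))\,dx\rightharpoonup\tfrac12|\nabla d(t)|^2dx+4\pi\mathbf 1_S(t)\,\delta_0 .$$
The times at which $\|\partial_td_k\|_{L^2}>\Lambda$ have measure at most $C\Lambda^{-2}$, and the energy is bounded. Use dominated convergence on the remaining times, and then let $\Lambda\to\infty$. \endpf

\section{Collapse of a compressed bubble}

We keep the setting of Section 3.

\begin{theorem}\label{collapse}
Suppose that, on an open time interval, the limit is smooth with axis value $\pi$ and $\va_r(0,t)>0$. Then this interval does not meet $(0,t_*)$.
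\end{theorem}

\pf Otherwise there is a compact interval $I\subset(0,t_*)$ of positive length, inside the given one, on which the limit has $\va_r(0,t)\ge a>0$. Fix a small $R$ and take $k$ large depending on $R$. From now on $\va$ denotes the angle of $d_k$, which is defined by Lemma \ref{adm}. Set
$$G(t)=\int_0^R(\va-\sin\va)\,dr,\qquad\delta(t)=\|\partial_td_k(t)\|_{L^2(B_R)} .$$
We shall prove that
\begin{equation}\label{key}
G'(t)\ge3a-C\big(\delta+\delta^2+R\big)\qquad\text{for }t\in I,
\end{equation}
with $C$ independent of $k$ and $R$.

The radius $\ld=\ld(t)$ in \eqref{pattern} satisfies $\va(\ld)=\frac\pi2$ and tends to zero uniformly on $I$. Also $\ld\ge c\ve$, by \eqref{core} and $q(0)\ge\frac12$. We have $1-\cos\va\le\sin^2\va$ on $[0,\ld]$ and $1+\cos\va\le\sin^2\va$ on $[\ld,R]$. By Cauchy--Schwarz and the energy bound,
\begin{equation}\label{in}
\int_0^s(1-\cos\va)|\va_t|\,dr\le C\delta\big(1+\log(s/\ld)\big)^{1/2}\qquad\text{for }\ld\le s\le R .
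\end{equation}

\medskip\noindent{\bf Step 1. The region outside the bubble.}
Let $A=w/r$. At $r=R$, the convergence to the smooth limit gives $|A|\le C$ and $(1-\cos\va)A\ge3a$. Indeed, in the limit $A(R)=2\va_r(0,t)+O(R)$ and $1-\cos\va(R)=2+O(R^2)$. By \eqref{off} we have $|D\va|\le C$ and $1-\rho^2\le C\ve^2r^{-2}$. So \eqref{w} reads
\begin{equation}\label{A}
A_r+\frac{1+\cos\va}r\,A=\rho^2\va_t+O(\ve^2r^{-4}).
\end{equation}
Since $\int_\ld^R(1+\cos\va)\,dr/r\le C$, integration inward from $R$ yields
$$|A(r)|\le C\Big(1+\delta\sqrt{\log(R/r)}+\ve^2r^{-3}\Big)\qquad\text{for }\ld\le r\le R .$$
Consequently, for $\max\{\ld,\ve\}\le s\le R$,
$$\int_s^RA^2dr\le CR(1+\delta^2)+C\ve^2s^{-3},\qquad\int_s^R(1-\rho^2)|\va_t|\,dr\le C\delta .$$
We also have $\va_r-r^{-1}\sin\va=A+O(\ve^2r^{-3})$ and $|A|\le C/r$. Together with \eqref{A}, this gives
$$\big((1-\cos\va)A\big)_r=(1-\cos\va)\rho^2\va_t+A^2\sin\va+O(\ve^2r^{-4}).$$
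Integrating from $s$ to $R$, we obtain
\begin{equation}\label{out}
\int_s^R(1-\cos\va)\va_t\,dr\ge3a-\big((1-\cos\va)A\big)(s)-C_0\ve^2s^{-3}-C(\delta+\delta^2+R).
\end{equation}
Here and below, $C_0$ depends only on the energy bound and on the constant in \eqref{off}.

\medskip\noindent{\bf Step 2. The potential pushes the bubble inward.}
Integrating the equation for $q$ twice gives
$$\tfrac12\le q(0)-q(\ld)=\int_0^\ld\log\frac\ld r\,(Vq-q_t)\,r\,dr\le C\ld\big(\|V\|_{L^2(B_\ld)}+\delta\big).$$
Hence, if $\ld\delta$ is below an absolute constant,
\begin{equation}\label{F}
\int_0^\ld Fr\,dr\ge c_1\ve^2\ld^{-2},
\end{equation}
where $c_1>0$ is absolute. Insert this in \eqref{poh} and use \eqref{off}. For $\ld\le r\le R$ we get
\begin{equation}\label{speed}
(D\va)^2-\sin^2\va\le Cr\delta+C_0\ve^2r^{-2}-4c_1\ve^2\ld^{-2}.
\end{equation}

Fix a large $K$, depending on $C_0$ and $c_1$, and put $s=K\ld$. Suppose that
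\begin{equation}\label{good}
\ld\delta\le1/M\qquad\text{and}\qquad\ld\ge M\ve,
\end{equation}
where $M$ is large depending on $K$. By \eqref{speed}, $D\va\le|\sin\va|+\eta$ on $[\ld,s]$, with $\eta\to0$ as $M\to\infty$. Since $\va(\ld)=\frac\pi2$, Gronwall's inequality gives $\va(s)\le2\arctan K+K\eta$. For large $M$, therefore, $\frac\pi2\le\va(s)\le\pi-\frac1K$, and $c/K\le\sin\va(s)\le1$.

At $r=s$, the right side of \eqref{speed} is at most $Cs\delta-2c_1\ve^2\ld^{-2}$. So at this radius
$$D\va-\sin\va\le\frac{(D\va)^2-\sin^2\va}{2\sin\va}\le CKs\delta-c_1\ve^2\ld^{-2}.$$
It follows that
$$A(s)\le CK\delta-(c_1K^2-C_0)\ve^2s^{-3}.$$
Recall that $1\le1-\cos\va(s)\le2$. For $c_1K^2\ge2C_0$, the last term absorbs the error $C_0\ve^2s^{-3}$ in \eqref{out}. Adding \eqref{in} proves \eqref{key} under the assumption \eqref{good}.

\medskip\noindent{\bf Step 3. The remaining times.}
If \eqref{good} fails, then $\delta\ge c/\ld$. This is clear when $\ld\delta>1/M$. Otherwise $\ld<M\ve$ and \eqref{F} holds, so Lemma \ref{dip}(a) gives $\delta\ge c/\ve\ge c'/\ld$. In particular $\delta$ is large. Then \eqref{in} with $s=R$ gives $|G'|\le C\delta^2$, and \eqref{key} holds again.

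\medskip\noindent{\bf Step 4. Conclusion.}
We claim that
\begin{equation}\label{small}
\lim_{R\to0}\ \limsup_{k\to\infty}\int_I\delta^2\,dt=0 .
\end{equation}
Choose times $t_k^-$ and $t_k^+$, slightly before and after $I$, at which $\|\partial_td_k\|_{L^2}\le\Lambda$, with $\Lambda$ independent of $k$ and $R$. By \eqref{Q}, the energies in $B_R$ and in $B_{2R}$ at both times equal $4\pi+O(R)+o(1)$.

Integrate \eqref{LE} between these times, with the cutoff used in Lemma \ref{adm}. For large $k$ we have $|\nabla d_k|\le C$ on $B_{2R}\setminus B_R$. So the right side contributes at most $C\,\nu(\{R\le r\le2R\})^{1/2}+o(1)$. This tends to zero with $R$, because $\nu$ is finite. This proves \eqref{small}.

Finally $|G|\le CR$. Integrate \eqref{key} over $I$, let $k\to\infty$, and then let $R\to0$. We obtain $3a|I|\le0$, a contradiction. \endpf

\section{Proof of the main theorems}

\noindent{\bf Proof of Theorem \ref{main2}(a).} Every limit is admissible by Lemma \ref{adm}. By Lemma \ref{class} it equals the classical solution for $t<T$, so $t_*\ge T$. This settles the regular case.

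In the supercritical case, Lemma \ref{class}(a) and Theorem \ref{collapse} give $t_*=T$. Hence $\va\ge\frac\pi2$ for $t\ge T$, and $\va=\bar\va$. In both cases the defect measure vanishes by Lemma \ref{defect}. \endpf

We record a consequence of this proof:
\begin{equation}\label{tc}
t_k^c\to T\quad\text{whenever the limit datum is regular or supercritical.}
\end{equation}

\noindent{\bf Proof of Theorem \ref{main2}(c).} We first construct a path, using the argument of \cite{CDY} as localized in \cite{BDH,GHL}. Consider data in $\A$ that are nondecreasing on $[0,\frac12]$, nonincreasing on $[\frac12,1]$, and equal to $\frac{5\pi}4$ at $r=\frac12$. Fix one of them. Its solution exceeds $\frac{9\pi}8$ at $r=\frac12$ on some interval $[0,t_0]$.

In Lemma \ref{bar}, take $\theta\le\frac\pi8$ and $\ld(t)=(\sqrt{\ld_0}-\gamma t/2)^2$, with $\ld_0$ so small that $\ld$ vanishes before $t_0$. Choose a larger datum $\va_0^1$ of the same shape, with $\va_0^1\ge\phi_{\ld_0}+\theta$ on $[0,\frac12]$. By comparison, its solution has $\va_r(0,t)\ge2/\ld(t)$ as long as it is smooth. So $\va_0^1$ is not regular.

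Let $H$ be smooth and increasing, with $H(y)=y$ for $y\le\beta$ and $H(\frac{5\pi}4)\le\pi$. Then $(1-\sigma)H(\va_0^1)+\sigma\va_0^1$, $0\le\sigma\le1$, is a path in $\A$. It starts at a regular datum by Lemma \ref{types}(a).

Now let $\va_0^\sigma$ be any continuous path from a regular to a nonregular datum. Choose a smooth datum $\Psi_0$ lying above all $\va_0^\sigma$, with axis value $\pi$, values in $(\frac\pi2,\frac{3\pi}2)$, and boundary value $\beta'\in(\beta,\pi)$. Its solution $\Psi$ stays between $\pi\pm\phi_\ld$ for some $\ld$, so it is global with uniform bounds. By the energy identity, it converges in $C^1$ along a sequence of times to the static solution $\pi-2\arctan(r\cot\frac{\beta'}2)$. Hence $\Psi(\cdot,t_2)\le\pi$ for some $t_2$. By Lemmas \ref{comp} and \ref{types}(a), $\va_0^\sigma$ is regular if and only if $T_\sigma>t_2$. This condition is open in $\sigma$.

So there is a first $\sigma^*>0$ for which $\va_0^{\sigma^*}$ is not regular. Take $\sigma_k\uparrow\sigma^*$. By \eqref{tc} for each fixed datum $\va_0^{\sigma_k}$, we can choose $\ve_k\to0$ with $t_k^c>t_2+1$. If $\va_0^{\sigma^*}$ were supercritical, \eqref{tc} would give $t_k^c\to T_{\sigma^*}\le t_2$. Therefore it is critical. \endpf

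\noindent{\bf Proof of Theorem \ref{main2}(b).} By Lemmas \ref{adm} and \ref{class}, a limit is either $\bar\va$ or a backward bubbling solution. In the first case, Lemma \ref{defect} gives the defect measure $\mu_{T,t_*}$. In the second case $t_*=\infty$, because $q$ is positive somewhere at all large times. The defect measure is then $\mu_{T,\tau}$, where $\tau$ is the release time. It remains to realize each case.

Choose a smooth $\zeta\ge0$, not identically zero, with compact support in a subinterval of $(0,1)$ on which $\frac\pi2<\va_0<\pi$. For small $|\sigma|$, the datum $\va_0+\sigma\zeta$ lies in $\A$. By Lemma \ref{types}(c), it is supercritical with $T_\sigma<T$ if $\sigma>0$. By the same lemma it is regular if $\sigma<0$, since otherwise $\va_0$ would be supercritical. Let $q_\ve^\sigma$ be the third component of the corresponding solution of \eqref{GL}. For fixed $\ve$, it depends continuously on $\sigma$.

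Fix a sequence $\ve_k\to0$. Let $\mathcal L$ be the set of all pairs $(\va,t_*)$ obtained along its subsequences from data $\va_0+\sigma_k\zeta$ with $\sigma_k\to0$. By a diagonal argument, $\mathcal L$ is sequentially compact for locally uniform convergence of $\va$ off the axis and convergence of $t_*$ in $[0,\infty]$.

Fix $\tau\in(T,\infty)$, and let $J=[\frac{T+\tau}2,\tau]$. For $\sigma<0$ the classical solution lies below $\bar\va$, by Lemma \ref{comp}. By Lemma \ref{grow}, it is less than $\frac\pi2$ at $(\ell,\tau)$ for all $0<\ell<\ell_0$, with $\ell_0$ independent of $\sigma$. Fix such an $\ell$ and a small $\sigma>0$. By part (a) and \eqref{tc}, for all sufficiently small $\ve$,
\begin{equation}\label{signs}
q_\ve^{-\sigma}(\ell,\tau)>0,\qquad\max_rq_\ve^{\sigma}(r,\tau)<0 .
\end{equation}

\medskip\noindent{\bf Step 1. Release at time $\tau$.}
By \eqref{signs} and the intermediate value theorem, some $\sigma'\in(-\sigma,\sigma)$ has $q_\ve^{\sigma'}(\ell,\tau)=0$. Let $\sigma\to0$ and $\ve\to0$. We obtain an element $\va^\ell$ of $\mathcal L$ with $\va^\ell(\ell,\tau)=\frac\pi2$. Since $\bar\va(\cdot,\tau)>\frac\pi2$, it is a backward bubbling solution with release time $\tau_\ell<\tau$.

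By Lemma \ref{class}(b), we may apply Lemma \ref{grow} to $\va^\ell$ at every $t_1\in J$ with $t_1>\tau_\ell$. This gives $\ell\ge\kappa\min\{\tau-t_1,1\}^2$, so $\tau_\ell\to\tau$ as $\ell\to0$. With $t_1=\tau$, it also gives
$$\va^\ell(r,t)\le2\arctan\frac r{\kappa\min\{t-\tau,1\}^2}\qquad\text{for }t>\tau,$$
uniformly in $\ell$. Any limit of $\va^\ell$ as $\ell\to0$ therefore equals $\bar\va$ for $t\le\tau$, and takes values below $\frac\pi2$ at every $t>\tau$. It belongs to $\mathcal L$ and has release time exactly $\tau$.

Letting $\tau\downarrow T$, and using Lemma \ref{grow} at each $t_1>T$, we also obtain release time $T$.

\medskip\noindent{\bf Step 2. Collapse at time $\tau$.}
By \eqref{signs}, some $\sigma'\in(-\sigma,\sigma)$ has $\max_rq_\ve^{\sigma'}(r,\tau)=0$. Its collapse time is exactly $\tau$, by the strong maximum principle. So $\mathcal L$ contains an element with $t_*=\tau$. Since $t_*<\infty$, it is $\bar\va$, and its defect measure is $\mu_{T,\tau}$. The cases $\tau=T$ and $\tau=\infty$ follow from the compactness of $\mathcal L$. \endpf

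\noindent{\bf Proof of Theorem \ref{main1}.} Let $d_0$ correspond to a critical $\va_0$, and let $d^\tau$ be the limit found in Step 1 above. The data $\va_0+\sigma_k\zeta$ converge in $C^\infty$ and have the same boundary values. This gives (i) and (ii).

For (iii), apply \eqref{bog} on $B_R$ at times $t>\tau$, and use lower semicontinuity outside $B_R$. Letting $t\downarrow\tau$ and then $R\to0$ gives $E(\tau+)\ge E(\tau)+4\pi$. By (ii), the function $E+4\pi\mathbf 1_{(T,\tau)}$ is a weak limit of nonincreasing functions. Since $E$ is continuous on $(T,\tau]$, this gives the reverse inequality. \endpf

\end{document}
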